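\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[A short proof of Ooto's criterion]{A short proof of Ooto's transcendence criterion for $p$-adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ooto's transcendence criterion for quasi-periodic Ruban continued fractions.
Apart from the $p$-adic Roth theorem, which the original proof also uses, it needs only one elementary lemma on the map $x\mapsto 1/(a+x)$.
The proof also replaces Ooto's constant $2\log A/\log p-1$ by one that is never larger and is always less than $4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Long repetitions among the partial quotients can force a real continued fraction to be transcendental, as Maillet \cite{Maillet} and Baker \cite{Baker} showed.
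Ooto \cite{Ooto} carried Baker's method over to the $p$-adic continued fractions of Ruban \cite{Ruban}, and Longhi, Murru and Saettone \cite{LMS} adapted it to those of Browkin.
Further criteria, which leave open the possibility of a quadratic irrational, come from the Subspace Theorem \cite{ABH,CCMT} and from a quantitative Roth theorem \cite{KM}.
The purpose of this note is to simplify the proof of Ooto's main theorem, for which we know no earlier argument other than the original one.

Fix a prime $p$, with $|p|_p=1/p$, and write $|\cdot|$ for the ordinary absolute value. Put
$$S_p=\mathbb{Z}[1/p]\cap[0,p),\qquad S'_p=\{a\in S_p : |a|_p\geq p\},\qquad \omega=p-p^{-1}.$$
Cutting the Hensel expansion of $z\in\mathbb{Q}_p$ after its constant term gives the unique element $\lfloor z\rfloor_p\in S_p$ with $z-\lfloor z\rfloor_p\in p\mathbb{Z}_p$.
Given $a_0\in S_p$ and $a_1,a_2,\ldots\in S'_p$, the \emph{Ruban continued fraction} $[a_0,a_1,a_2,\ldots]$ is the limit in $\mathbb{Q}_p$ of the finite continued fractions
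$$[a_0,a_1,\ldots,a_m]=a_0+\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{a_m}}}.$$
Let $(n_i)$, $(\lambda_i)$, $(k_i)$ be sequences of positive integers.
The continued fraction is \emph{quasi-periodic} with these data if, for every $i$, we have $n_{i+1}\geq n_i+\lambda_ik_i$ and the word $a_{n_i},\ldots,a_{n_i+\lambda_ik_i-1}$ consists of $\lambda_i$ copies of one block of length $k_i$.

\begin{thm}[Ooto {\cite[Theorem 1.1]{Ooto}}]\label{thm:ooto}
Let $A\geq p$ be real, and let $\alpha=[a_0,a_1,\ldots]$ be a quasi-periodic Ruban continued fraction, not ultimately periodic, with $|a_n|_p\leq A$ for all $n$.
Suppose that $a_{n_i}=\cdots=a_{n_i+k_i-1}=\omega$ for infinitely many $i$, and that
$$\liminf_{i\to\infty}\frac{\lambda_i}{n_i}>\frac{2\log A}{\log p}-1.$$
Then $\alpha$ is transcendental.
\end{thm}

We prove it in the following stronger form, which takes no extra work. Throughout,
$$\rho=p+\frac1p-\frac1A.$$

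\begin{thm}\label{thm:main}
Let $A\geq p$ be real, and let $\alpha=[a_0,a_1,\ldots]$ be a Ruban continued fraction with $|a_n|_p\leq A$ for all $n\geq1$ and $a_n\neq\omega$ for infinitely many $n$.
Let $\ell_n\geq0$ be the number of consecutive partial quotients equal to $\omega$ immediately after $a_n$. If
$$\limsup_{n\to\infty}\frac{\ell_n}{n}>\frac{\log\rho}{\log p},$$
then $\alpha$ is transcendental.
\end{thm}

Since $\rho<\frac54p<p^{4/3}$, the constant here is below $4/3$ whatever $A$ is.
For example, fix an integer $s\geq1$, and take $a_n=p^{-s}$ when $n$ is a power of $3$ and $a_n=\omega$ otherwise.
Then $\limsup\ell_n/n=2$, so $\alpha$ is transcendental.
Theorem \ref{thm:ooto} covers only $s=1$.

We keep Ooto's rational approximations $[0,a_1,\ldots,a_n,\omega,\omega,\ldots]$ and the appeal to Roth's theorem.
The simplification lies in everything between the two.
In \cite{Ooto} this consists of the recurrences and identities for convergents, their $p$-adic sizes and errors, a comparison of their real and $p$-adic sizes, and a height bound for periodic expansions (Lemmas 3.1--3.4 there).
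It also relies on the description of the expansions of rational numbers due to Laohakosol \cite{Laohakosol} and Wang \cite{Wang}.
None of these is needed here.
We observe instead that prefixing a partial quotient $a$ divides distances by $|a|_p^2$ and multiplies a suitably weighted height by at most $\rho|a|_p$.
Thus $|a|_p$ cancels in the product $(\text{height})^2\times(\text{distance})$.

Estimating heights one partial quotient at a time is a known device: Capuano, Veneziano and Zannier \cite[Section 2.3]{CVZ} do so for the ordinary height of complete quotients.
Our weight is chosen to produce the quantity $p+1/p-1/|a|_p$, which already occurs in the proof of \cite[Lemma 3.3]{Ooto}.

Section 2 contains the lemma and the statement of Roth's theorem. Both theorems above are proved in Section 3.

\section{Auxiliary results}

For a rational number $y=u/v$ in lowest terms, put
$$H(y)=\max(|u|,|v|),\qquad h(y)=\max(p|u|,|v|).$$
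Thus $H(y)\leq h(y)$. If $u/v$ is not in lowest terms, then $\max(p|u|,|v|)$ is still an upper bound for $h(y)$.

\begin{lem}\label{lem:step}
Let $a\in S'_p$ with $|a|_p\leq A$. The map $f_a(x)=1/(a+x)$ sends $p\mathbb{Z}_p$ into itself, and
\begin{align}
|f_a(x)-f_a(y)|_p&=|a|_p^{-2}\,|x-y|_p &&(x,y\in p\mathbb{Z}_p),\label{eq:dist}\\
h(f_a(y))&\leq\rho\,|a|_p\,h(y) &&(y\in\mathbb{Q}\cap p\mathbb{Z}_p).\label{eq:height}
\end{align}
\end{lem}

\begin{proof}
Put $P=|a|_p\geq p$. For $x\in p\mathbb{Z}_p$ we have $|a+x|_p=P$.
Hence $f_a(x)\in p\mathbb{Z}_p$, and \eqref{eq:dist} follows from $f_a(x)-f_a(y)=(y-x)/((a+x)(a+y))$.

Next, $Pa$ is a positive integer less than $Pp$, so $a\leq p-1/P\leq p-1/A$.
Therefore $a+1/p\leq\rho$. Also $p\leq\rho$, because $A\geq p$.
For $y=u/v$ in lowest terms, $f_a(y)$ is the quotient of the integers $Pv$ and $Pav+Pu$, and
$$p\,|Pv|\leq pP\,h(y),\qquad |Pav+Pu|\leq(a+1/p)P\,h(y).$$
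This gives \eqref{eq:height}.
\end{proof}

The only result we quote is the $p$-adic Roth theorem over $\mathbb{Q}$.

\begin{thm}[Ridout {\cite{Ridout}}; see {\cite[Theorem D.2.1]{HS}}]\label{thm:roth}
Let $\xi\in\mathbb{Q}_p$ be algebraic over $\mathbb{Q}$, and let $\varepsilon>0$. There is a constant $c>0$ such that
$$H(y)^{2+\varepsilon}\,|\xi-y|_p\geq c\qquad\text{for every rational }y\neq\xi.$$
\end{thm}

The usual statement has $c=1$ and finitely many exceptions, which we have absorbed into $c$.
Rational $\xi$ is allowed: if $\xi=r/s$ and $y=u/v$ are distinct and in lowest terms, then $|\xi-y|_p\geq|rv-su|_p\geq1/(2H(\xi)H(y))$.

\section{Main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dist}, the numbers $[0,a_{n+1},\ldots,a_m]=f_{a_{n+1}}\circ\cdots\circ f_{a_m}(0)$ converge as $m\to\infty$ to some $x_n\in p\mathbb{Z}_p$.
These limits satisfy $x_0=\alpha-a_0$ and $x_n=f_{a_{n+1}}(x_{n+1})$.
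The identity $-1/p=\omega+(-p)$ shows that
$$f_\omega(-p)=-p\qquad\text{and}\qquad\lfloor-1/p\rfloor_p=\omega.$$

For $n\geq1$, put
$$\eta=f_{a_1}\circ\cdots\circ f_{a_n}(-p)\in\mathbb{Q},\qquad Q=|a_1\cdots a_n|_p\leq A^n,\qquad m=n+\ell_n.$$
Since $h(-p)=p^2$, applying \eqref{eq:height} $n$ times gives
\begin{equation}\label{eq:small}
h(\eta)\leq p^2\rho^nQ.
\end{equation}
The map $f_{a_1}\circ\cdots\circ f_{a_m}$ sends $x_m$ to $x_0$.
It sends $-p$ to $\eta$, because its $\ell_n$ innermost factors equal $f_\omega$.
Moreover $x_m\neq-p$, because $\lfloor1/x_m\rfloor_p=a_{m+1}\neq\omega$.
Since $|\omega|_p=p$, applying \eqref{eq:dist} $m$ times gives
\begin{equation}\label{eq:close}
0<|x_0-\eta|_p=Q^{-2}p^{-2\ell_n}|x_m+p|_p\leq Q^{-2}p^{-2\ell_n}.
\end{equation}

Suppose that $\alpha$, and hence $x_0$, is algebraic, and let $\varepsilon>0$.
By Theorem \ref{thm:roth}, \eqref{eq:small} and \eqref{eq:close}, there is $c>0$, independent of $n$, such that
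$$c\leq h(\eta)^{2+\varepsilon}|x_0-\eta|_p\leq(p^2\rho^n)^{2+\varepsilon}A^{\varepsilon n}p^{-2\ell_n}.$$
Taking logarithms and dividing by $n$, we get
$$\limsup_{n\to\infty}\frac{\ell_n}{n}\leq\frac{(2+\varepsilon)\log\rho+\varepsilon\log A}{2\log p}.$$
Letting $\varepsilon\to0$ contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ooto}]
The sequence $(a_n)$ is not ultimately periodic, so $a_n\neq\omega$ infinitely often.
For infinitely many $i$ we have $\ell_{n_i-1}\geq\lambda_ik_i\geq\lambda_i$.
Finally, $A\geq p$ gives $p+1/p\leq A+1/A$, that is, $\rho\leq A$. Hence
$$\limsup_{n\to\infty}\frac{\ell_n}{n}\geq\liminf_{i\to\infty}\frac{\lambda_i}{n_i}>\frac{2\log A}{\log p}-1\geq\frac{\log A}{\log p}\geq\frac{\log\rho}{\log p},$$
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
The weight in $h$ matters when $A=p$, where both theorems have the constant $1$.
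With $H$ in place of $h$, the proof of Lemma \ref{lem:step} would give $a+1$ in place of $a+1/p$, and the resulting constant would exceed $1$.
\end{rem}

\end{document}
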